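\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Convexity and surfaces of section in RTBP]{Convexity and global
surfaces of section in the restricted three-body problem without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joung and van Koert proved the Birkhoff conjecture for mass parameters in
$[0,1/2]$ and Jacobi energies in $[2.1,2.1+10^{-6}]$. They showed with
interval arithmetic that the Levi-Civita regularization is convex, and
concluded that the retrograde and the direct orbit bound disk-like global
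surfaces of section. We give a short proof of this theorem that can be
checked by hand and covers all Jacobi energies $c\geq 2.1$. The main
observation is that the Levi-Civita Hamiltonian becomes a convex function
after division by a suitable quadratic polynomial.
\end{abstract}

\maketitle

\section{Introduction}
Birkhoff \cite{Bi} found the retrograde orbit of the restricted three-body
problem in 1915, and asked whether it bounds a disk-like global surface of
section. Such a disk reduces the flow to an area-preserving map.

Symplectic geometry relates this question to convexity. By work of Hofer,
Wysocki and Zehnder \cite{HWZ} and of Hryniewicz \cite{Hr}, the orbits that
bound such disks in a strictly convex hypersurface of $\R^4$ are
characterized by topological conditions. Albers, Fish, Frauenfelder, Hofer and
van Koert \cite{AFFHK} brought convexity to the three-body problem, and also
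showed that the Levi-Civita regularization is not always convex. Joung and
van Koert \cite{JvK} then obtained a non-perturbative result with validated
numerics. Using other coordinates, Liu and Salom\~ao treated nearly equal
masses \cite{LS1}. The recent preprints \cite{LS2,Pre} address all masses and
all energies below the first critical value; both rely on computer
assistance.

In this paper, we prove the theorem of Joung and van Koert on the Birkhoff
conjecture by hand. To state it, fix a {\bf mass parameter} $\mu\in[0,1)$ and
consider the Jacobi Hamiltonian
\[
H=\frac12|p|^2+\im(\bar qp)-\frac{1-\mu}{|q+\mu|}-\frac{\mu}{|q+\mu-1|},
\qquad q,p\in\C .
\]
The substitution $q+\mu=2z^2$, $p=w/\bar z$ turns $|z|^2(H+c)$ into the
Levi-Civita Hamiltonian
\begin{equation}\label{eq:K}
K=\frac12|w|^2+c|z|^2-\frac{1-\mu}{2}+2|z|^2(z_1w_2-z_2w_1)
-\mu(z_1w_2+z_2w_1)-\frac{\mu|z|^2}{|2z^2-1|}.
\end{equation}
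Let $\Sigma_{\mu,c}$ be the component of $K^{-1}(0)$ containing the collision
circle $z=0$. We call a hypersurface {\bf strictly convex} if it bounds a
compact convex set and has positive definite second fundamental form.

\begin{theorem}\label{thm:main}
Let $\mu\in[0,1/2]$ and $c\geq 2.1$.
\begin{enumerate}
\item The hypersurface $\Sigma_{\mu,c}$ is strictly convex and encloses the
origin.
\item Suppose that a periodic orbit of $H$ in the corresponding component of
$H^{-1}(-c)$ is retrograde or direct, and meets the $q_1$-axis exactly twice
per period. Then its lift to $\Sigma_{\mu,c}$ is unknotted, has self-linking
number $-1$, and bounds a disk-like global surface of section.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.5]{JvK}, where $c\in[2.1,2.1+10^{-6}]$. The two
orbits named there are constructed as the symmetric retrograde and direct
orbits with two crossings, and (2) applies to every orbit of this kind. We use
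no lemma or computation from \cite{JvK}.

\begin{remark}
The paper \cite{JvK} also contains computer-assisted results on the
existence, non-degeneracy, action and index of these orbits, namely its
Theorems~1.1 and~1.2. Apart from the knot type and the self-linking number,
we do not reprove those results.
\end{remark}

The original proof of (1) covers the hypersurface by four-dimensional boxes of
width between $1/1000$ and $1/200$, for each box of parameters, and encloses a
determinant on each of them. We show instead that $K/(R-2|z|^2)$ is a convex
function for a suitable constant $R$. This can be done one Legendre polynomial
at a time, and leaves a single inequality to be evaluated at four points.
For (2), the original proof follows validated families of non-degenerate
orbits back to $\mu=0$. We deform the orbit to a Hopf fiber by shrinking one
linear coordinate. Both proofs end with the following result.

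\begin{theorem}[Hofer--Wysocki--Zehnder, Hryniewicz]\label{thm:gss}
Let $\Sigma\subset\R^4$ be a strictly convex hypersurface enclosing the
origin. Every unknotted periodic Reeb orbit on $\Sigma$ with self-linking
number $-1$ bounds a disk-like global surface of section.
\end{theorem}

Indeed, $\Sigma$ is dynamically convex by \cite[Section~3]{HWZ}, and the
conclusion for dynamically convex Reeb flows on $S^3$ is proved in \cite{Hr}
without a non-degeneracy assumption.

Section~\ref{sec:prelims} introduces coordinates and recalls some facts on
Legendre polynomials and transverse knots. The two parts of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Levi-Civita regularization}
We work in the linear coordinates
\[
Z=\sqrt2\,z,\qquad W=\sqrt2\,(w-i\mu\bar z).
\]
This change preserves strict convexity and multiplies the symplectic form by
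$2$. Write
\[
q+\mu=Z^2=re^{i\theta},\qquad \ell=\im(\bar ZW),\qquad Y=W+irZ,\qquad
h=c-\mu-\tfrac12\mu^2 .
\]
Substituting in \eqref{eq:K} gives
\begin{equation}\label{eq:2K}
\begin{split}
2K&=\tfrac12|W|^2+r\ell+hr-(1-\mu)-\mu V\\
&=\tfrac12|Y|^2-\tfrac12r^3+hr-(1-\mu)-\mu V,
\end{split}
\end{equation}
where
\[
V=r\left(\frac1{|1-Z^2|}-1-\re Z^2\right).
\]
The equations of motion are therefore
\begin{equation}\label{eq:motion}
Z'=W+irZ,\qquad W'=irW-2(h+\ell)Z+\mu\nabla V .
\end{equation}

In sidereal coordinates, the position relative to the primary at $-\mu$ is
$e^{-it}(q+\mu)$. As in \cite{JvK}, a collision-free orbit is
{\bf retrograde} if the argument of this vector increases, and {\bf direct} if
it decreases. Since $dq/dt=p+iq$ and $p-i\mu=W/\bar Z$, the argument has
derivative $\ell/r^2$. Hence $\ell\geq0$ along retrograde orbits and
$\ell\leq0$ along direct orbits.

\subsection{Legendre polynomials}
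For $r<1$, the generating function of the Legendre polynomials gives
\[
V=\sum_{n\geq2}V_n,\qquad V_n=r^{n+1}P_n(\cos\theta).
\]
This is a power series in $Z$ and $\bar Z$, so it may be differentiated
termwise. Multiplying the binomial series of $(1-Z^2)^{-1/2}$ and
$(1-\bar Z^2)^{-1/2}$, we obtain the classical formula
\[
P_n(\cos\theta)=\sum_{|j|\leq n}p_{n,j}e^{ij\theta},\qquad
p_{n,j}\geq0,\qquad \sum_jp_{n,j}=1 .
\]
For fixed $n$, let $\langle\,\cdot\,\rangle$ denote the average over $j$ with
weights $p_{n,j}$, and put $N=n(n+1)$. The hypergeometric expansion of $P_n$,
see \cite[Chapter~IV]{Sz}, begins with
\[
P_n(\cos\theta)=1-N\sin^2\tfrac\theta2+\tfrac14N(N-2)\sin^4\tfrac\theta2
+O(\theta^6).
\]
Comparing the coefficients of $\theta^2$ and $\theta^4$ yields
\begin{equation}\label{eq:moments}
\langle j^2\rangle=\tfrac12N,\qquad
\langle j^4\rangle=\tfrac38N^2-\tfrac14N .
\end{equation}

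\subsection{Transverse knots}\label{sec:knots}
On a starshaped hypersurface, $\lambda=\frac12\re(\bar W\,dZ-\bar Z\,dW)$
restricts to a contact form whose Reeb orbits are the Hamiltonian orbits, up to
parametrization. Assume $h>0$, and put
\[
\Omega=\sqrt{2h},\qquad a_\pm=W\pm i\Omega Z .
\]
Then
\begin{equation}\label{eq:lambda}
4\Omega\,\lambda=\im(\bar a_+\,da_+)-\im(\bar a_-\,da_-).
\end{equation}
Thus, in the coordinates $(a_+,\bar a_-)$, radial projection identifies the
hypersurface with the standard contact sphere $S^3\subset\C^2$. A curve in
$\C^2\setminus\{0\}$ on which $\lambda$ is positive projects to a positively
transverse curve.

The Hopf fibers $\{a_+=0\}$ and $\{a_-=0\}$ in $S^3$ are unknotted and have
self-linking number $-1$. Both properties are preserved by isotopies through
transverse knots, see \cite[Section~3.5]{Ge}.

\section{Proofs}\label{sec:proofs}

\subsection{Convexity theorem}
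Fix $R\in(0,1)$. On the disk $D=\{Z~|~r<R\}$ we put
\[
\delta=R-r,\qquad \nu=r/\delta .
\]
We will write $2K/\delta$ as a sum of convex functions on $D\times\C$.

In this subsection, dots denote derivatives along a straight line in
$D\times\C$ with $|\dot Z|=1$. By continuity, it is enough to prove
inequalities between second derivatives at points with $Z\neq0$. There we
write $\dot Z=(C+iS)Z/|Z|$ with $C^2+S^2=1$, and find
\begin{equation}\label{eq:dots}
\dot r=2\sqrt r\,C,\qquad \ddot r=2,\qquad
\dot\theta=\frac{2S}{\sqrt r},\qquad \ddot\theta=-\frac{4CS}{r},\qquad
\Bigl(\frac1\delta\Bigr)^{\cdot\cdot}=\frac{2}{\delta^2}(1+4\nu C^2).
\end{equation}

The first lemma deals with the kinetic and centrifugal terms. It is a variant
of the familiar convexity of a square divided by a positive concave function.

\begin{lemma}\label{lemma:kinetic}
The function
$F_0=\bigl(\frac12|Y|^2-\frac12r^3+\frac{33}{64}R^3\bigr)/\delta$ is convex on
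$D\times\C$.
\end{lemma}

\begin{proof}
Convexity is clear along lines on which $Z$ is constant. For the other lines,
write
\[
F_0=\frac{|Y|^2}{2\delta}+\frac{r^2+Rr+R^2}{2}+\frac{R^3}{64\,\delta}.
\]
We have $\ddot Y=2iZ\bigl(1+2C(C+iS)\bigr)$, so
$|\ddot Y|^2=4r(1+8C^2)$. Completing two squares gives
\[
\Bigl(\frac{|Y|^2}{2\delta}\Bigr)^{\cdot\cdot}
=\frac1\delta\Bigl|\dot Y+\frac{\dot r}{\delta}Y\Bigr|^2
+\Bigl|\frac Y\delta+\frac{\ddot Y}2\Bigr|^2-\frac{|\ddot Y|^2}4
\geq-r(1+8C^2).
\]
The second summand of $F_0$ has second derivative $R+2r+4rC^2$. Therefore
\[
\ddot F_0\geq R+r-4rC^2+\frac{R^3}{32\,\delta^2}(1+4\nu C^2).
\]
The right-hand side is affine in $C^2$ and positive for $C=0$. For $C^2=1$ it
equals
\[
R-3r+\frac{R^3(R+3r)}{32\,\delta^3},
\]
which is positive if $3r\leq R$. It is also positive if $3r>R$, because then
$R+3r>2R$, while $(3r-R)\delta^3\leq(R/2)^4$ by the inequality of arithmetic
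and geometric means.
\end{proof}

Next we treat the attraction of the second primary. Define
\[
\kappa_2=1.12,\qquad \kappa_n=0.451\bigl(n-\tfrac16\bigr)\quad\text{for }n\geq3 .
\]
All these constants exceed $1$.

\begin{lemma}\label{lemma:legendre}
For every $n\geq2$, the function $F_n=(\kappa_nR^{n+1}-V_n)/\delta$ is convex
on $D$.
\end{lemma}

\begin{proof}
We have $V_n/\delta=\langle u_j\rangle$ with $u_j=r^{n+1}e^{ij\theta}/\delta$.
Put $\beta=n+1+\nu$. By \eqref{eq:dots},
\[
(\log u_j)^{\cdot}=\frac2{\sqrt r}(\beta C+ijS),\qquad
(\log u_j)^{\cdot\cdot}=\frac2r\bigl(\beta+2(\nu^2-n-1)C^2-2ijCS\bigr).
\]
Hence $\ddot u_j=2u_jX_j/r$, where
\[
X_j=(\beta-2j^2)S^2+gC^2+2ij(2\beta-1)CS,\qquad g=(1+4\nu)\beta+2N .
\]
In view of the last formula in \eqref{eq:dots}, it suffices to prove
\begin{equation}\label{eq:goal}
\langle|X_j|\rangle\leq\kappa_nE\,\bigl(S^2+(1+4\nu)C^2\bigr),
\qquad\text{where }
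E=\frac{R^{n+1}}{r^n\delta}=\frac{(1+\nu)^{n+1}}{\nu^n}.
\end{equation}
Using \eqref{eq:moments}, we compute
$\langle|X_j|^2\rangle=AS^4+2BC^2S^2+g^2C^4$ with
\begin{align*}
A&=(\beta-N)^2+\tfrac12N^2-N,\\
B&=(\beta-N)g+N(2\beta-1)^2=(1+4\nu)(\beta^2+nN)+N(2N+2+\nu).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:goal} follows from the three
bounds
\begin{equation}\label{eq:three}
g\leq(1+4\nu)E,\qquad A\leq\kappa_n^2E^2,\qquad B\leq(1+4\nu)\kappa_n^2E^2 .
\end{equation}

To prove them we use two estimates for $E$, namely
\begin{equation}\label{eq:E}
E\geq\beta+\frac N{2\nu},\qquad E^2\geq7.38\,N .
\end{equation}
The first comes from the binomial theorem. For the second, note that $E$ is
minimal at $\nu=n$, where it equals $(1+1/n)^{n+1/2}\sqrt N\geq e\sqrt N$.

The bound for $g$ is immediate from the first estimate in \eqref{eq:E}.

Consider $A$. If $\beta\geq N$, then $A\leq\beta^2\leq E^2$. If $\beta<N$, then
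$(\beta-N)^2\leq(n^2-1)^2\leq n(n-1)N$, and so
\[
A\leq\bigl(\tfrac32n^2-\tfrac12n\bigr)N
\leq\frac{1.5}{7.38}\bigl(n-\tfrac16\bigr)^2E^2\leq\kappa_n^2E^2 .
\]

Finally consider $B$. The first estimate in \eqref{eq:E} implies both
\[
E^2\geq\beta^2+N+\frac{(n+1)N}{\nu}
\qquad\text{and}\qquad
E^2\geq4\beta\,\frac{N}{2\nu}\geq\frac{2(n+1)N}{\nu}.
\]
It follows that
\begin{align*}
\frac B{1+4\nu}
&\leq\beta^2+\bigl(n+\tfrac14\bigr)N+\frac{(N+1)N}{2\nu}\\
&\leq E^2+\bigl(n-\tfrac34\bigr)N+\frac{(n^2-n-1)N}{2\nu}
\leq\left(1+\frac{n-3/4}{7.38}+\frac{n^2-n-1}{4(n+1)}\right)E^2 .
\end{align*}
The last bracket is less than $1.253<\kappa_2^2$ for $n=2$, less than
$1.62<\kappa_3^2$ for $n=3$, and less than $1+0.4n<\kappa_n^2$ for $n\geq4$.
This proves \eqref{eq:three}.
\end{proof}

Adding up these functions gives a criterion for convexity. Put
\[
\sigma(R)=\sum_{n\geq2}\kappa_nR^{n+1}
=1.12\,R^3+0.451\,\frac{R^4}{1-R}\left(\frac{17}6+\frac R{1-R}\right).
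\]

\begin{proposition}\label{prop:criterion}
Let $\mu\in[0,1)$, and suppose that for some $R\in(0,1)$ we have
\[
\varepsilon:=\bigl(c-\mu-\tfrac12\mu^2\bigr)R-(1-\mu)-\tfrac{33}{64}R^3
-\mu\,\sigma(R)>0 .
\]
Then $\Sigma_{\mu,c}$ is strictly convex, encloses the origin, and lies in
$\{r<R\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:2K}, on $D\times\C$ we have
\[
F:=\frac{2K}{\delta}=F_0+\mu\sum_{n\geq2}F_n+\frac\varepsilon\delta-h .
\]
Every summand is convex. The Hessian of $\varepsilon/\delta$ is positive on
vectors with a non-zero $Z$-component, and that of $F_0$ is positive on the
remaining non-zero vectors. So $F$ has positive definite Hessian.

Since $|V_n|\leq R^{n+1}$, we have $F_n\geq0$, and hence
$F\geq(\frac12|Y|^2+\varepsilon)/\delta-h$. Thus $\{F\leq0\}$ is a compact
convex subset of $D\times\C$. As $F(0)=-(1-\mu)/R<0$, its boundary $F^{-1}(0)$
is a smooth, strictly convex sphere around the origin. This sphere is open and
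closed in $K^{-1}(0)$ and contains the collision circle, so it equals
$\Sigma_{\mu,c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
We choose
\begin{equation}\label{eq:R}
R=0.51\quad\text{for }\mu\in[0,0.4],\qquad
R=0.48\quad\text{for }\mu\in[0.4,0.5].
\end{equation}
For fixed $R$, the quantity $\varepsilon$ is increasing in $c$ and concave in
$\mu$. It is therefore enough to check its sign for $c=2.1$ at the endpoints of
the two intervals. With $\sigma(0.51)<0.39$ and $\sigma(0.48)<0.297$, we get
the following lower bounds for $\varepsilon$.
\[
\begin{array}{lll}
R=0.51, & \mu=0:   & 1.071-1-0.0684=0.0026,\\
R=0.51, & \mu=0.4: & 0.8262-0.6-0.0684-0.156=0.0018,\\
R=0.48, & \mu=0.4: & 0.7776-0.6-0.0571-0.1188=0.0017,\\
R=0.48, & \mu=0.5: & 0.708-0.5-0.0571-0.1485=0.0024.
\end{array}
\]
Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Knot type and self-linking number}
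From now on $\mu\in[0,1/2]$ and $c\geq2.1$. We first show that $a_+$ turns
monotonically along retrograde orbits, and $a_-$ along direct orbits.

\begin{lemma}\label{lemma:turning}
At every point of $\Sigma_{\mu,c}$ with $Z\neq0$ and $\pm\ell\geq0$, we have
\[
\pm\im(a_\pm/Z)>0\qquad\text{and}\qquad\pm(\arg a_\pm)'>0 .
\]
\end{lemma}

\begin{proof}
We have $\pm\im(\bar Za_\pm)=|\ell|+\Omega r$. This proves the first claim and
shows that
\[
|a_\pm|\geq(|\ell|+\Omega r)/\sqrt r .
\]
Note that $\Omega\geq\sqrt{2.95}>1.71$, and that $r<R\leq0.51$ with $R$ as in
\eqref{eq:R}. From \eqref{eq:dots} and $|j|\leq n$ we get
$|\nabla V_n|\leq2(n+1)r^{n+1/2}$. In both cases of \eqref{eq:R}, this gives
\[
\frac{\mu|\nabla V|}{2\sqrt r}\leq\mu\left(\frac1{(1-R)^2}-1-2R\right)
<0.87<0.51\,\Omega .
\]
By \eqref{eq:motion}, $a_\pm'=i(r\pm\Omega)a_\pm-2\ell Z+\mu\nabla V$. Therefore
\[
\left|\frac{a_\pm'}{a_\pm}\mp i\Omega\right|
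\leq r+2r\,\frac{|\ell|+0.51\,\Omega}{|\ell|+\Omega r}
\leq3\cdot0.51<\Omega ,
\]
and the second claim follows by taking imaginary parts.
\end{proof}

The lemma will exhibit our orbits as closed braids with one strand. That such
a braid has self-linking number $-1$ is the simplest case of Bennequin's
formula \cite{Be}; we give the required isotopy explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Take the upper signs for a retrograde orbit and the lower signs for a direct
one. Let $k$ be the winding number of $q$ around $-\mu$. The orbit meets the
$q_1$-axis at least $2|k|$ times per period, so $|k|\leq1$.

During one period, $\arg Z$ changes by $k\pi$. The function $a_\pm/Z$ returns
to its initial value and stays in a half-plane by Lemma~\ref{lemma:turning},
so $\arg a_\pm$ also changes by $k\pi$. Since $\pm\arg a_\pm$ is strictly
increasing, we find $k=\pm1$. Hence the lift $\gamma$ closes up after two
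periods, and $a_\pm/|a_\pm|$ maps it diffeomorphically onto the circle.

For $s\in[0,1]$, let $\gamma_s$ be the loop obtained from $\gamma$ by
multiplying the coordinate $a_\mp$ by $s$ and keeping $a_\pm$. Its radial
projection to $S^3$ is embedded, because $a_\pm/|a_\pm|$ is unchanged. By
part~(1), $\Sigma_{\mu,c}$ is starshaped, so $\lambda(\gamma')>0$. With
\eqref{eq:lambda} and Lemma~\ref{lemma:turning} we obtain
\[
\lambda(\gamma_s')=s^2\lambda(\gamma')
\pm\frac{1-s^2}{4\Omega}\,|a_\pm|^2(\arg a_\pm)'>0 .
\]
The projections of the loops $\gamma_s$ thus form an isotopy of transverse
knots between $\gamma$ and the Hopf fiber $\{a_\mp=0\}$. By
Section~\ref{sec:knots}, the orbit $\gamma$ is unknotted and has self-linking
number $-1$. By part~(1) and Theorem~\ref{thm:gss}, it bounds a disk-like
global surface of section.
\end{proof}

\end{document}
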